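\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\LR}{L^2_{\R}}

\begin{document}
\title[A sum rule for indefinite Sturm-Liouville operators]{A sum rule for the non-real spectrum of indefinite Sturm-Liouville operators}
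\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $\sgn(x)(-d^2/dx^2+q)$, where $q$ is a real square integrable perturbation of a constant. For every finite or infinite family of points in the upper half-plane we compute, in closed form, the least $L^2$-norm of a perturbation which produces these points as eigenvalues. Whenever this norm is finite, the minimizer is unique and explicit. The proof rests on a method for removing and inserting non-real eigenvalues, which leads to an exact sum rule. As applications we obtain the smallest possible spectral enclosure for $L^2$-potentials, a sharp Lieb-Thirring inequality, and a sharp bound on the number of non-real eigenvalues.
\end{abstract}

\subjclass[2020]{Primary 47B50, 34L15; Secondary 34A55, 34B24}
\keywords{Indefinite Sturm-Liouville operator, non-real eigenvalue, sum rule, commutation method, spectral enclosure}

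\maketitle

\section{Introduction}
Let $J$ be a self-adjoint involution in a Hilbert space and let $A$ be an operator for which $JA$ is self-adjoint. If $JA\ge0$ and $A$ has a non-empty resolvent set, then the spectrum of $A$ is real \cite{l82}. A perturbation which destroys the non-negativity of $JA$ may create pairs of non-real eigenvalues. One would like to know where they can lie, how many there can be, and how large a perturbation is needed to produce them.

The standard model for these questions is the operator
\begin{equation}\label{e:A}
Af=\sgn\cdot(-f''+qf)
\end{equation}
in $L^2(\R)$, with a real potential $q$ and with $J$ the multiplication by $\sgn$. Bounds on its non-real eigenvalues were found in \cite{bpt} for bounded $q$, in \cite{bst1} for integrable $q$, and in \cite{bst2} for much more general coefficients. For $q\in L^p(\R)$, $p\ge2$, Philipp \cite{p} deduced from an abstract perturbation theorem that $A$ has the spectral properties of a $J$-non-negative operator outside an explicit rectangle; see also \cite{bpt26}. Cuenin and Ibrogimov \cite{ci} obtained a better bound on the imaginary parts, valid also for complex potentials. The estimates in these papers concern one eigenvalue at a time, and for real $L^2$-potentials none of them is optimal. A second line of work concerns accumulation. If the essential spectrum of $JA$ begins at $\mu\le0$, the non-real eigenvalues can accumulate only in $[\mu,-\mu]$, see \cite{bp} and \cite[Section 6]{p}. Whether they do so was asked in \cite{b}, and accumulation at zero was proved for a Coulomb-type potential in \cite{ls}.

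For the self-adjoint operator $-d^2/dx^2+q$ with $q\in L^2(\R)$ the corresponding questions have a complete answer. The trace formula of Zakharov and Faddeev \cite{zf} shows that the negative eigenvalues $E_j$ satisfy
\begin{equation}\label{e:ZF}
\sum_j|E_j|^{3/2}\le\frac3{16}\int_\R q^2\,dx,
\end{equation}
and multi-soliton potentials give equality for arbitrarily prescribed eigenvalues; see \cite{ggkm,ks}.

In this paper we give an equally complete answer for the operator \eqref{e:A}. Let $\mu\in\R$ and $q-\mu\in L^2(\R)$. Our main result, Theorem \ref{t:main}, states that every non-empty family $(\la_j)$ of eigenvalues of $A$ in the upper half-plane, counted with algebraic multiplicities, satisfies
\begin{equation}\label{e:intro}
\sum_j\Re\Big[(\mu-\la_j)^{3/2}+(\mu+\la_j)^{3/2}\Big]-\Re\Big(\mu+2i\sum_j\Im\la_j\Big)^{3/2}\le\frac3{16}\int_\R(q-\mu)^2\,dx,
\end{equation}
and that \emph{this is the only restriction}. For every finite or infinite family for which the series converge absolutely, there is exactly one potential which has these eigenvalues and turns \eqref{e:intro} into an equality. This potential has no further eigenvalues in the upper half-plane. The result includes the case $\mu<0$, in which the essential spectra of the two half-line parts of $A$ overlap. In contrast to \eqref{e:ZF}, the left-hand side of \eqref{e:intro} is not additive: the eigenvalues interact, and they do so only through the sum of their imaginary parts.

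The inequality comes from an identity. Given a non-real eigenvalue $\la$, we apply on each half-line Crum's transformation \cite{cr} with the Weyl solution belonging to $\la$ and its complex conjugate. Transformations with such a conjugate pair are known, see, e.g., \cite{fmr}. The idea of tracking the $L^2$-norm of the potential under commutation is that of Benguria and Loss \cite{bl}, and cubic boundary terms like ours occur in the self-adjoint half-line inequalities of \cite{elu,s}. Two facts are specific to the indefinite problem. First, the two Weyl functions undergo \emph{the same} step of the Schur-Nevanlinna algorithm. As a result $\la$ is removed, all other non-real eigenvalues are kept, and a repulsive point interaction appears at the turning point. Second, $\Re\la$ cancels from the sum of the two boundary terms, and the cubic terms telescope when the step is repeated.

The paper is arranged as follows. Section \ref{s:prelims} collects what we need from Weyl theory. The transformation on a single half-line is studied in Section \ref{s:half}. In Section \ref{s:line} we join the two half-lines, parametrize all potentials with finitely many prescribed eigenvalues, and obtain the sum rule. The main result is proved in Section \ref{s:main}. In Section \ref{s:appl} we use it to find the smallest set which can replace the rectangle of \cite{p} for $p=2$, and to prove a sharp Lieb-Thirring inequality.

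\medskip\noindent
{\bf Notation:} We write $\R^+=(0,\infty)$, $\R^-=(-\infty,0)$, and $\CC^+$ for the open upper half-plane. The real-valued functions in $L^2(I)$ form the space $\LR(I)$, and $\|\cdot\|$ is the $L^2$-norm on the domain of the function in question. For $x\in\R$ we put $(x)_+=\max\{x,0\}$. Fractional powers are taken on the principal branch. The function $\zeta\mapsto\Re\zeta^{3/2}$ extends continuously to $\CC$, vanishes on $\R^-$, and is invariant under complex conjugation.

\section{Preliminaries}\label{s:prelims}
Throughout, $\mu\in\R$ is fixed and $q=\mu+v$ with $v\in\LR(\R)$. On the line and on a half-line we have
\begin{equation}\label{e:sob}
\|f\|_\infty\le\veps\|f''\|+C_\veps\|f\|,\qquad f\in H^2,\ \veps>0.
\end{equation}
Hence the operator $A$ in \eqref{e:A}, with $\dom A=H^2(\R)$, is such that $JA$ is self-adjoint. Since $A$ commutes with complex conjugation, it suffices to study its non-real spectrum in $\CC^+$.

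Put $[f,g]=(Jf,g)$. Every real spectral point $\la$ of $A$ is an approximate eigenvalue \cite[Corollary VI.6.2]{bo}. It is of \emph{positive type} if $\liminf\,[f_n,f_n]>0$ whenever $\|f_n\|=1$ and $(A-\la)f_n\to0$. \emph{Negative type} is defined by $\limsup\,[f_n,f_n]<0$. The following notion is taken from \cite[Definition 2.2]{p} and will be used in Section \ref{s:appl}.

\begin{defn}\label{d:nn}
Let $K\subset\CC$ be compact and symmetric about $\R$, with $0\in K$ and $\CC^+\setminus K$ simply connected. We call $A$ \emph{$J$-non-negative over $\ol\CC\setminus K$} if
\begin{enumerate}
\item[(i)] the non-real spectrum of $A$ lies in $K$;
\item[(ii)] the spectral points of $A$ in $\R^+\setminus K$ are of positive type and those in $\R^-\setminus K$ are of negative type;
\item[(iii)] $\|(A-\la)^{-1}\|\le C(1+|\la|)^2|\Im\la|^{-2}$ for some $C$ and all non-real $\la$ of sufficiently large modulus.
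\end{enumerate}
\end{defn}

We recall some facts from Weyl theory, see, e.g., \cite[Chapter 9]{t}. For $v\in\LR(\R^+)$ the equation
\begin{equation}\label{e:ode}
-\psi''+v\psi=z\psi
\end{equation}
is in the limit point case at $\infty$. Its Dirichlet realization $H_v$ is self-adjoint on $H^2(\R^+)\cap H^1_0(\R^+)$, and every square integrable solution belongs to $H^2(\R^+)$. For non-real $z$ there is exactly one such solution $\psi_z$ with $\psi_z(0)=1$, the \emph{Weyl solution}. It satisfies
\begin{equation}\label{e:green}
\Im\big(\psi_z'(x)\ol{\psi_z(x)}\big)=\Im z\int_x^\infty|\psi_z|^2\,dy,
\end{equation}
and therefore has no zeros. The \emph{Weyl function} $m_v(z)=\psi_z'(0)$ maps $\CC^+$ holomorphically into itself, and $m_v(\ol z)=\ol{m_v(z)}$. We have $m_0(z)=-\sqrt{-z}$, and $m_v(z)/m_0(z)\to1$ as $z\to\infty$ in closed non-real sectors. By the Borg-Marchenko theorem, $m_v$ determines $v$; see \cite{be} for a short proof.

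\begin{lem}\label{l:cont}
Let $z\in\CC^+$. If $v_n\to v$ weakly in $\LR(\R^+)$, then $m_{v_n}(z)\to m_v(z)$. In particular, for every $v\in\LR(\R^+)$,
\begin{equation}\label{e:limit}
\lim_{x\to\infty}\frac{\psi_z'(x)}{\psi_z(x)}=-\sqrt{-z}.
\end{equation}
\end{lem}
\begin{proof}
Let $g(x)=\exp(-\sqrt{-z}\,x)$. The Weyl solution for $v_n$ is $g-(H_{v_n}-z)^{-1}(v_ng)$. These functions are bounded in $L^2(\R^+)$ and hence, by \eqref{e:ode} and \eqref{e:sob}, in $H^2(\R^+)$. A subsequence which converges weakly in $H^2(\R^+)$ converges locally uniformly together with its first derivatives. So its limit is a square integrable solution of \eqref{e:ode} with value $1$ at zero, that is, the Weyl solution for $v$. This proves the first claim. The quotient in \eqref{e:limit} is the Weyl function of $v(\cdot+x)$, and this potential tends to zero in $L^2(\R^+)$.
\end{proof}

We return to the line. For $v\in\LR(\R)$ define $v^\pm\in\LR(\R^+)$ by $v^\pm(x)=v(\pm x)$. For $r\ge0$ and $\la\in\CC^+$ put
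\begin{equation}\label{e:M}
M^+_{v,r}(\la)=m_{v^+}(\la-\mu)-r,\qquad M^-_{v,r}(\la)=r-m_{v^-}(-\la-\mu),\qquad D_{v,r}=M^+_{v,r}-M^-_{v,r}.
\end{equation}
Both $M^\pm_{v,r}$ map $\CC^+$ holomorphically into itself. The asymptotics of the Weyl functions give $D_{v,r}(iy)/\sqrt y\to-\sqrt2$ as $y\to\infty$, so $D_{v,r}\not\equiv0$. For $v=0$ we have
\begin{equation}\label{e:free}
M^\pm_{0,r}(\la)=\mp\big(r+\sqrt{\mu\mp\la}\big),\qquad\Re D_{0,r}(\la)<0.
\end{equation}
The parameter $r$ corresponds to adding $2r\delta_0$ to the potential. The operator $A$ belongs to $r=0$, and for $r>0$ we shall only use the functions \eqref{e:M}. The next lemma is standard; we include the proof because multiplicities matter here.

\begin{lem}\label{l:zeros}
The spectrum of $A$ in $\CC^+$ consists of the zeros of $D_{v,0}$. Each zero is an eigenvalue whose algebraic multiplicity equals the order of the zero.
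\end{lem}
\begin{proof}
Let $W$ be the space of all $f\in H^1(\R)$ which belong to $H^2$ on both half-lines. Let $\mathcal L$ denote the expression \eqref{e:A}, applied on each half-line, and put $\Gamma f=f'(0+)-f'(0-)$. Then $A$ is the restriction of $\mathcal L$ to $\ker\Gamma\subset W$. For $\la\in\CC^+$ the map $f\mapsto((\mathcal L-\la)f,f(0))$ is a bijection from $W$ onto $L^2(\R)\times\CC$, since $H_{v^+}$ and $H_{v^-}$ are self-adjoint. The preimage $\Psi(\la)$ of $(0,1)$ is holomorphic in $\la$, and $\Gamma\Psi(\la)=D_{v,0}(\la)$. Hence $A-\la$ is bijective if $D_{v,0}(\la)\ne0$, and otherwise its kernel is spanned by $\Psi(\la)$.

Let $\la_0$ be a zero of order $n$ and let $\Psi_k$ be the Taylor coefficients of $\Psi$ at $\la_0$. Then $(\mathcal L-\la_0)\Psi_k=\Psi_{k-1}$ for $k\ge1$, $\Gamma\Psi_k=0$ for $k<n$, and $\Gamma\Psi_n\ne0$. So $\Psi_0,\dots,\Psi_{n-1}$ is a Jordan chain of $A$. It cannot be prolonged, because every solution $f\in W$ of $(\mathcal L-\la_0)f=\Psi_{n-1}$ has the form $\Psi_n+c\Psi_0$. As the kernel is one-dimensional, the chain spans the root subspace.
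\end{proof}

By a \emph{family} we mean a non-empty finite or infinite sequence $\La=(\la_j)$ in $\CC^+$, with repetitions allowed. We call $\La$ a \emph{family of eigenvalues} of $A$ if no number occurs in it more often than its algebraic multiplicity as an eigenvalue of $A$. It is \emph{complete} if every eigenvalue in $\CC^+$ occurs exactly that often.

\section{Transformations of self-adjoint half-line operators}\label{s:half}
In this section $z=\xi+i\eta\in\CC^+$ is fixed and $\kappa=\sqrt{-z}$. For $w=a+ib\in\CC^+$ we define
\begin{equation}\label{e:Phi}
\rho=\rho(w)=\frac\eta b,\qquad\Phi_z(w)=\rho\Big(a+\frac\rho2\Big)^2+\frac{\rho^3}{12}+\xi\rho+\frac{\eta^2}\rho.
\end{equation}
Write $\kappa=\kappa_1-i\kappa_2$ with $\kappa_1,\kappa_2>0$. Then $\xi=\kappa_2^2-\kappa_1^2$ and $\eta=2\kappa_1\kappa_2$, whence
\begin{equation}\label{e:Phiinf}
\rho(-\kappa)=2\kappa_1,\qquad\Phi_z(-\kappa)=-\tfrac43\kappa_1^3+4\kappa_1\kappa_2^2=-\tfrac43\Re\kappa^3.
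\end{equation}

\begin{lem}\label{l:riccati}
Let $v\in L^1_{\rm loc}[0,\infty)$ be real and let $w=a+ib:[0,\infty)\to\CC^+$ be locally absolutely continuous. Put $\rho=\rho(w)$, $u=\rho+\ol w$ and $\hat v=v+2\rho'$. Then the equations
\begin{equation}\label{e:ric}
w'+w^2=v-z\qquad\text{and}\qquad u'+u^2=\hat v-z
\end{equation}
are equivalent. If they hold, then $\rho'=\rho^2+2a\rho$ and
\begin{equation}\label{e:pointwise}
\hat v^2-v^2=4\,\frac d{dx}\Phi_z(w)\qquad\text{a.e.}
\end{equation}
\end{lem}
\begin{proof}
The imaginary part of either equation reads $b'=-\eta-2ab$, which is the same as $\rho'=\rho^2+2a\rho$. Under this condition
\[
u'+u^2=\ol w'+\ol w^2+\rho'+\rho^2+2a\rho-2i\eta=\ol w'+\ol w^2+2\rho'-2i\eta,
\]
and the equivalence follows. Now put $y=a+\rho/2$, so that $\rho'=2\rho y$. The real part of the first equation is $v=a'+a^2-b^2+\xi$. In terms of $y$ it becomes
\[
v+\rho'=y'+y^2+\frac{\rho^2}4+\xi-\frac{\eta^2}{\rho^2}.
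\]
We multiply by $\rho'$ and use $\rho'(y'+y^2)=(\rho y^2)'$. This gives $\rho'(v+\rho')=\frac d{dx}\Phi_z(w)$, which is \eqref{e:pointwise}.
\end{proof}

For $v\in\LR(\R^+)$ the function $w=\psi_z'/\psi_z$ takes its values in $\CC^+$ by \eqref{e:green} and solves the first equation in \eqref{e:ric}. We call $\hat v=v+2\rho(w)'$ the \emph{transform of $v$ at $z$}.

\begin{thm}\label{t:half}
The map $v\mapsto(m_v(z),\hat v)$ is a bijection from $\LR(\R^+)$ onto $\CC^+\times\LR(\R^+)$. With $w_0=m_v(z)$ and $\rho_0=\rho(w_0)$ we have
\begin{equation}\label{e:energy}
\|v\|^2=\|\hat v\|^2+\tfrac{16}3\Re(-z)^{3/2}+4\Phi_z(w_0)
\end{equation}
and
\begin{equation}\label{e:schur}
\frac{m_v(\zeta)-w_0}{m_v(\zeta)-\ol{w_0}}=\frac{\zeta-z}{\zeta-\ol z}\cdot\frac{m_{\hat v}(\zeta)-\rho_0-w_0}{m_{\hat v}(\zeta)-\rho_0-\ol{w_0}},\qquad\zeta\in\CC^+.
\end{equation}
\end{thm}
\begin{proof}
{\it Step 1. (The norm identity)} By \eqref{e:limit}, $w(x)\to-\kappa$ as $x\to\infty$. We integrate \eqref{e:pointwise} over $[0,L]$, let $L\to\infty$, and use \eqref{e:Phiinf}. This shows that $\hat v\in\LR(\R^+)$ and proves \eqref{e:energy}.

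{\it Step 2. (The Weyl function)} For $\zeta=z$ both sides of \eqref{e:schur} vanish. Let $\zeta\ne z$ and put
\[
\phi=\psi_\zeta,\qquad\phi_1=\phi'-w\phi,\qquad\phi_2=(z-\zeta)\phi+\rho\phi_1.
\]
Since $w$ and $\rho$ are bounded, $\phi_2\in L^2(\R^+)$. The first equation in \eqref{e:ric} gives $\phi_1'=(z-\zeta)\phi-w\phi_1$, that is, $\phi_1'=\phi_2-\ol u\phi_1$. Together with $\rho'=\rho^2+2a\rho$ and $\rho b=\eta$ we obtain
\begin{equation}\label{e:two}
\phi_2'-(\rho+w)\phi_2=(\ol z-\zeta)(\phi'-w\phi),\qquad\phi_2'-(\rho+\ol w)\phi_2=(z-\zeta)(\phi'-\ol w\phi).
\end{equation}
The first of these relations says $\phi_2'=\ol u\phi_2+(\ol z-\zeta)\phi_1$. Differentiating it once more yields
\[
\phi_2''=(\ol u'+\ol u^2+\ol z-\zeta)\phi_2=(\hat v-\zeta)\phi_2.
\]
The right-hand side of the second relation in \eqref{e:two} is non-zero at $x=0$. Hence $\phi_2$ is a non-zero multiple of the Weyl solution for $\hat v$ at $\zeta$. The quotient of the two relations at $x=0$ is \eqref{e:schur}.

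{\it Step 3. (Bijectivity)} If $v$ is mapped to $(w_0,\hat v)$, then $u$ solves the second equation in \eqref{e:ric} with $u(0)=\rho_0+\ol{w_0}$. This determines $u$, hence $b=-\Im u$, hence $\rho$ and $v=\hat v-2\rho'$. So the map is injective.

Now let $w_0\in\CC^+$ and $\hat v\in\LR(\R^+)$ be arbitrary. Let $\chi$ solve $-\chi''+\hat v\chi=z\chi$ with $\chi(0)=1$ and $\chi'(0)=\rho_0+\ol{w_0}$. Then
\begin{equation}\label{e:chi}
-\Im\big(\chi'(x)\ol{\chi(x)}\big)=\Im w_0+\eta\int_0^x|\chi|^2\,dy>0.
\end{equation}
Thus $\chi$ has no zeros and $u=\chi'/\chi$ has negative imaginary part. Put
\[
\rho=-\eta/\Im u,\qquad w=\ol u-\rho,\qquad v=\hat v-2\rho'.
\]
Then $w(0)=w_0$, and $w'+w^2=v-z$ by Lemma \ref{l:riccati}.

Let $\hat w$ be the logarithmic derivative of the Weyl solution for $\hat v$ at $z$. As $\Im u<0<\Im\hat w$, the function $g=(u-\hat w)^{-1}$ is defined everywhere, and $g'=1+2\hat wg$. Since $\hat w\to-\kappa$ and $\Re\kappa>0$, variation of constants shows that $g\to1/(2\kappa)$. Therefore $u\to\kappa$, $\rho\to2\kappa_1$ and $w\to-\kappa$. Integrating \eqref{e:pointwise} as in Step 1 gives $v\in\LR(\R^+)$. The solution $\exp\int_0^xw$ of \eqref{e:ode} decays exponentially, so it is the Weyl solution. Hence $v$ is mapped to $(w_0,\hat v)$.
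\end{proof}

The following limiting case will be needed for the real spectrum.

\begin{cor}\label{c:real}
Let $v\in\LR(\R^+)$, $\xi\in\R$, and let $f\ne0$ be a real square integrable solution of $-f''+vf=\xi f$. Then
\[
\|v\|^2\ge\tfrac{16}3(-\xi)_+^{3/2}+4\xi\,\frac{f(0)^2}{\|f\|^2}.
\]
\end{cor}
\begin{proof}
Let $z=\xi+i\eta$. By \eqref{e:green} we have $\rho_0=\|\psi_z\|^{-2}$, and $\Phi_z(w_0)\ge\xi\rho_0$ by \eqref{e:Phi}. In view of \eqref{e:energy} it suffices to show that $\rho_0\to f(0)^2/\|f\|^2$ as $\eta\downarrow0$. Green's formula gives
\[
|m_v(z)f(0)-f'(0)|=\eta\,\Big|\int_0^\infty\psi_zf\,dx\Big|\le\eta\|\psi_z\|\|f\|.
\]
If $f(0)=0$, then $f'(0)\ne0$ and so $\|\psi_z\|\to\infty$. Otherwise we may assume $f(0)=1$. Since $\Im m_v(z)=\eta\|\psi_z\|^2$, we get $\|\psi_z\|\le\|f\|$ and then $m_v(z)\to f'(0)$. Hence $\psi_z\to f$ pointwise, and $\|\psi_z\|\to\|f\|$ by Fatou's lemma.
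\end{proof}

\section{Removal and insertion of non-real eigenvalues}\label{s:line}
We now apply Theorem \ref{t:half} on both half-lines at once. For $\la\in\CC$ put
\[
h(\la)=\Re(\mu-\la)^{3/2}+\Re(\mu+\la)^{3/2}.
\]
We shall repeatedly use the identity
\begin{equation}\label{e:diff}
\frac{M^+-\omega}{M^+-\ol\omega}-\frac{M^--\omega}{M^--\ol\omega}=\frac{(\omega-\ol\omega)(M^+-M^-)}{(M^+-\ol\omega)(M^--\ol\omega)},\qquad M^\pm,\omega\in\CC^+.
\end{equation}

\begin{lem}\label{l:step}
Let $r\ge0$ and $\la_0\in\CC^+$. There is a bijection $v\mapsto(\omega,\hat v)$ from the set $\{v\in\LR(\R):D_{v,r}(\la_0)=0\}$ onto $\CC^+\times\LR(\R)$ with the following properties, where $\rho=\Im\la_0/\Im\omega$ and $\hat r=r+\rho$.
\begin{enumerate}
\item[\rm(i)] For $\la\in\CC^+$ and both signs,
\[
\frac{M^\pm_{v,r}(\la)-\omega}{M^\pm_{v,r}(\la)-\ol\omega}=\frac{\la-\la_0}{\la-\ol{\la_0}}\cdot\frac{M^\pm_{\hat v,\hat r}(\la)-\omega}{M^\pm_{\hat v,\hat r}(\la)-\ol\omega}.
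\]
\item[\rm(ii)] $D_{v,r}$ is the product of $(\la-\la_0)D_{\hat v,\hat r}$ and a holomorphic function without zeros in $\CC^+$.
\item[\rm(iii)] $\|v\|^2=\|\hat v\|^2+\frac{16}3h(\la_0)+\frac83(\hat r^3-r^3)+8\rho\,(|\omega|^2-\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $z^+=\la_0-\mu$ and $z^-=-\ol{\la_0}-\mu$. Both points lie in $\CC^+$ and have the imaginary part $\Im\la_0$. By \eqref{e:M}, the condition $M^+_{v,r}(\la_0)=M^-_{v,r}(\la_0)=\omega$ is equivalent to
\[
m_{v^+}(z^+)=r+\omega,\qquad m_{v^-}(z^-)=r-\ol\omega.
\]
Let $\hat v(\pm x)$, $x>0$, be the transform of $v^\pm$ at $z^\pm$. Theorem \ref{t:half} shows that $v\mapsto(\omega,\hat v)$ is a bijection. The number $\rho_0$ in that theorem equals $\rho$ on both half-lines.

For the upper sign, (i) is \eqref{e:schur} with $\zeta=\la-\mu$. For the lower sign, it is the complex conjugate of \eqref{e:schur} with $\zeta=-\ol\la-\mu$. Subtracting the two formulas in (i) and using \eqref{e:diff} gives (ii).

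For (iii) write $\omega=\alpha+i\beta$. We have $\Re z^++\Re z^-=-2\mu$ and $(\Im\la_0)^2/\rho=\rho\beta^2$. Hence
\begin{align*}
\Phi_{z^+}(r+\omega)+\Phi_{z^-}(r-\ol\omega)
&=\rho\Big(r+\frac\rho2+\alpha\Big)^2+\rho\Big(r+\frac\rho2-\alpha\Big)^2+\frac{\rho^3}6-2\mu\rho+2\rho\beta^2\\
&=\tfrac23\big((r+\rho)^3-r^3\big)+2\rho\,(|\omega|^2-\mu).
\end{align*}
Now add the two identities \eqref{e:energy}.
\end{proof}

For a finite family $\La=(\la_1,\dots,\la_N)$ we define
\begin{equation}\label{e:E}
\eta_\La=\sum_j\Im\la_j,\qquad E(\La)=\sum_jh(\la_j)-\Re(\mu+2i\eta_\La)^{3/2},\qquad s_\La+it_\La=\sqrt{\mu+2i\eta_\La}.
\end{equation}
Here $s_\La$ and $t_\La$ are positive, $s_\La t_\La=\eta_\La$, and $s_\La^2-t_\La^2=\mu$.

Suppose that $\La$ is a family of eigenvalues of $A$. By Lemma \ref{l:zeros} and Lemma \ref{l:step}\,(ii) we can apply Lemma \ref{l:step} successively at $\la_1,\dots,\la_N$, starting from $v_0=v$ and $r_0=0$. The $j$-th step maps $v_{j-1}$ to a pair $(\omega_j,v_j)$ and replaces $r_{j-1}$ by
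\begin{equation}\label{e:rj}
r_j=r_{j-1}+\rho_j,\qquad\text{where}\quad\rho_j=\Im\la_j/\Im\omega_j.
\end{equation}

\begin{thm}\label{t:sumrule}
Let $\La=(\la_1,\dots,\la_N)$ be a finite family. The map $v\mapsto(\omega_1,\dots,\omega_N,v_N)$ is a bijection from the set of all $v\in\LR(\R)$ for which $\La$ is a family of eigenvalues of $A$ onto $(\CC^+)^N\times\LR(\R)$. Moreover,
\begin{equation}\label{e:sumrule}
\|v\|^2=\tfrac{16}3E(\La)+\|v_N\|^2+8\sum_{j=1}^N\rho_j\,|\omega_j-it_\La|^2+\tfrac83(r_N-s_\La)^2(r_N+2s_\La).
\end{equation}
\end{thm}
\begin{proof}
Let $\omega_1,\dots,\omega_N$ and $v_N$ be given. They determine $r_1,\dots,r_N$ by \eqref{e:rj}, and Lemma \ref{l:step} then determines $v_{N-1},\dots,v_0$ one after the other. By Lemma \ref{l:step}\,(ii), $D_{v_0,0}$ is divisible by $\prod_j(\la-\la_j)$. This proves the first claim.

Summing the identities in Lemma \ref{l:step}\,(iii) gives
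\[
\|v\|^2=\|v_N\|^2+\tfrac{16}3\sum_jh(\la_j)+\tfrac83r_N^3-8\mu r_N+8\sum_j\rho_j|\omega_j|^2.
\]
Write $s=s_\La$ and $t=t_\La$. Since $\sum_j\rho_j\Im\omega_j=\eta_\La=st$, we have
\[
\sum_j\rho_j|\omega_j|^2=\sum_j\rho_j|\omega_j-it|^2+2st^2-t^2r_N.
\]
Finally, as $\mu+t^2=s^2$,
\[
\tfrac83r_N^3-8(\mu+t^2)r_N+16st^2=\tfrac83(r_N-s)^2(r_N+2s)-\tfrac{16}3(s^3-3st^2),
\]
and $s^3-3st^2=\Re(\mu+2i\eta_\La)^{3/2}$.
\end{proof}

\section{An extremal problem for the non-real spectrum}\label{s:main}
We call a finite or infinite family $\La=(\la_j)$ \emph{admissible} if
\begin{equation}\label{e:adm}
\sum_j\Im\la_j<\infty\qquad\text{and}\qquad\sum_j\big(\mu+|\Re\la_j|\big)_+^{3/2}<\infty.
\end{equation}
The next lemma shows that \eqref{e:E} makes sense for all admissible families. For a family with a single member $\la$ we write $E(\la)$.

\begin{lem}\label{l:E}
\begin{enumerate}
\item[\rm(i)] The function $\eta\mapsto E(i\eta)$ is strictly increasing on $\R^+$, with limits $(\mu)_+^{3/2}$ at $0$ and $\infty$ at $\infty$.
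\item[\rm(ii)] If $\La$ has $N$ members, then $E(\La)\ge E(i\eta_\La)+2(N-1)(\mu)_+^{3/2}$. Equality is possible only if $N=1$ and $\Re\la_1=0$.
\item[\rm(iii)] If $\La$ is admissible, then $\sum_j|h(\la_j)|<\infty$. If $E$ is bounded from above on the finite subfamilies of $\La$, then $\La$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
We use that $\Re\zeta^{-1/2}>0$ for $\zeta\in\CC^+$. It implies that $\varphi(\eta)=\Re(\mu+i\eta)^{3/2}$ is strictly concave on $[0,\infty)$, and that $x\mapsto\Re(x+i\eta)^{3/2}$ is strictly convex on $\R$ for $\eta>0$.

We have $E(i\eta)=2\varphi(\eta)-\varphi(2\eta)$, with the derivative $2\varphi'(\eta)-2\varphi'(2\eta)>0$. Also $\varphi(0)=(\mu)_+^{3/2}$ and $\varphi(\eta)\sim-\eta^{3/2}/\sqrt2$ as $\eta\to\infty$. This proves (i).

By convexity $h(\la_j)\ge2\varphi(\Im\la_j)$, strictly so unless $\Re\la_j=0$. By concavity $\sum_j\varphi(\Im\la_j)\ge\varphi(\eta_\La)+(N-1)\varphi(0)$, strictly so unless $N=1$. This proves (ii).

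For (iii) note that for $\la=\xi+i\eta\in\CC^+$,
\begin{equation}\label{e:h}
|h(\la)-h(\xi)|\le3\eta\,(|\mu|+|\la|)^{1/2},\qquad(\mu+|\xi|)_+^{3/2}\le h(\xi)\le2(\mu+|\xi|)_+^{3/2}.
\end{equation}
An admissible family is bounded, so the first claim follows. Suppose now that $E$ is bounded from above on the finite subfamilies. By (i) and (ii), $\sum_j\Im\la_j<\infty$. Hence the finite sums of the numbers $h(\la_j)$ are bounded from above. Applied to sums with one term, \eqref{e:h} shows that $\La$ is bounded. Applied to arbitrary finite sums, it then gives the second condition in \eqref{e:adm}.
\end{proof}

We come to the main result. The numbers $E(\La)$, $s_\La$ and $t_\La$ are given by \eqref{e:E}.

\begin{thm}\label{t:main}
Let $\mu\in\R$.
\begin{enumerate}
\item[\rm(i)] Let $q-\mu\in\LR(\R)$ and let $\La$ be a family of eigenvalues of $A$. Then $\La$ is admissible and
\begin{equation}\label{e:main}
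E(\La)\le\tfrac3{16}\|q-\mu\|^2.
\end{equation}
\item[\rm(ii)] Conversely, let $\La$ be an admissible family. Then there is exactly one potential $q_\La\in\mu+\LR(\R)$ for which $\La$ is a family of eigenvalues of $A$ and equality holds in \eqref{e:main}. For this potential the family $\La$ is complete, and the functions $M^\pm=M^\pm_{q_\La-\mu,\,0}$ are given by
\begin{equation}\label{e:weyl}
\frac{M^\pm(\la)-it_\La}{M^\pm(\la)+it_\La}=\frac{s_\La+\sqrt{\mu\mp\la}\pm it_\La}{s_\La+\sqrt{\mu\mp\la}\mp it_\La}\;\prod_j\frac{\la-\la_j}{\la-\ol{\la_j}},\qquad\la\in\CC^+.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Two different limits of the potential are covered as well. If $q-c_\pm\in L^2(\R^\pm)$, then $A-\frac12(c_+-c_-)$ is an operator of the above form with $\mu=\frac12(c_++c_-)$.
\end{rem}

\begin{ex}\label{ex:one}
Let $\La$ consist of one point $\la$, and put $s=s_\La$, $t=t_\La$, $\kappa^+=\sqrt{\mu-\la}$ and $\kappa^-=\sqrt{\mu+\ol\la}$. By \eqref{e:sumrule} the extremal potential has the parameters $\omega_1=it$ and $v_1=0$. Step 3 in the proof of Theorem \ref{t:half} and \eqref{e:chi} give, for $x>0$,
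\[
q_\La(\pm x)=\mu-2\frac{d^2}{dx^2}\log\Big(1+s\int_0^x\Big|\cosh\kappa^\pm y+(s-it)\frac{\sinh\kappa^\pm y}{\kappa^\pm}\Big|^2dy\Big).
\]
For $\mu=0$ and $\la=2i$ we obtain the even, sign-changing function $q_*$ with
\begin{equation}\label{e:qstar}
q_*(x)=-2\frac{d^2}{dx^2}\log\big(3\sinh2x+2\sqrt2\cosh2x-\sin2x\big),\qquad x>0.
\end{equation}
Its norm is given by $\|q_*\|^2=\frac{64}3(\sqrt2-1)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\La_N$ denote the family of the first $N$ members of $\La$. For finite families, \eqref{e:main} follows from \eqref{e:sumrule}. For infinite ones, Lemma \ref{l:E}\,(iii) shows that $\La$ is admissible and that $E(\La_N)\to E(\La)$. This proves (i).

We turn to (ii). The product in \eqref{e:weyl} converges locally uniformly in $\CC^+$ by \eqref{e:adm}, and its zeros are the $\la_j$. The factor in front of it equals $(M^\pm_{0,s}-it)/(M^\pm_{0,s}+it)$ with $s=s_\La$ and $t=t_\La$, see \eqref{e:free}. Suppose that a potential $\mu+v$ satisfies \eqref{e:weyl}. Subtracting the two formulas and using \eqref{e:diff} and \eqref{e:free}, we see that $D_{v,0}$ has exactly the zeros $\la_j$, with the right orders. So $\La$ is then the complete family of eigenvalues. Moreover, by the Borg-Marchenko theorem at most one potential satisfies \eqref{e:weyl}.

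{\it Step 1. (Finite families)} By \eqref{e:sumrule}, equality in \eqref{e:main} requires $v_N=0$ and $\omega_j=it_\La$ for all $j$. These conditions imply $r_N=\eta_\La/t_\La=s_\La$, so they are also sufficient. By Theorem \ref{t:sumrule} they are met by exactly one potential. Applying Lemma \ref{l:step}\,(i) $N$ times gives \eqref{e:weyl}.

{\it Step 2. (Existence for infinite families)} The functions $q_{\La_N}-\mu$ have squared norms $\frac{16}3E(\La_N)\to\frac{16}3E(\La)$. So a subsequence converges weakly to some $v\in\LR(\R)$ with $\|v\|^2\le\frac{16}3E(\La)$. By Lemma \ref{l:cont} we may pass to the limit in \eqref{e:weyl}. Hence $\La$ is the complete family of eigenvalues for $\mu+v$, and (i) shows that equality holds in \eqref{e:main}.

{\it Step 3. (Uniqueness for infinite families)} Let $\La$ be a family of eigenvalues for $\mu+v$, with equality in \eqref{e:main}. The quantities $\omega_j$, $\rho_j$, $r_j$ and $v_j$ in Theorem \ref{t:sumrule}, applied to $\La_N$, do not depend on $N\ge j$. As $E(\La_N)\to E(\La)$, the three non-negative terms after $\frac{16}3E(\La_N)$ in \eqref{e:sumrule} tend to zero. Since $t_{\La_N}\to t_\La$, it follows that $\omega_j=it_\La$ for every $j$. Thus $r_N\to\eta_\La/t_\La=s_\La$, and also $\|v_N\|\to0$. We apply Lemma \ref{l:step}\,(i) $N$ times and let $N\to\infty$, using Lemma \ref{l:cont}. This gives \eqref{e:weyl}, which determines $v$.
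\end{proof}

The sign of $\mu$ decides how many non-real eigenvalues there can be.

\begin{cor}\label{c:count}
\begin{enumerate}
\item[\rm(i)] Let $\mu>0$ and $q-\mu\in\LR(\R)$. Then $A$ has only finitely many eigenvalues in $\CC^+$, and their number $N$, counted with algebraic multiplicities, satisfies
\[
2N-1<\tfrac3{16}\,\mu^{-3/2}\|q-\mu\|^2.
\]
For every $N\ge1$ the right-hand side can be arbitrarily close to $2N-1$.
\item[\rm(ii)] Let $\mu\le0$, let $F\subset[\mu,-\mu]$ be closed, and let $\veps>0$. Then there is a real potential with $\|q-\mu\|<\veps$ for which $F$ is the set of accumulation points of the non-real spectrum of $A$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{l:E}, $E(\La)>(2N-1)\mu^{3/2}$ for every family with $N$ members. The value $(2N-1)\mu^{3/2}$ is approached as all members tend to zero. So (i) follows from Theorem \ref{t:main}.

For (ii) we may assume that $F$ is non-empty. Choose a sequence $(\xi_j)$ in $F$ which takes every value in a countable dense subset of $F$ infinitely often, and put $\la_j=\xi_j+i\delta2^{-j}$ with $\delta>0$. This family is admissible and accumulates exactly at $F$. Since $h(\xi_j)=0$, \eqref{e:h} shows that $E(\La)\to0$ as $\delta\downarrow0$. Take $q=q_\La$ with $\delta$ small.
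\end{proof}

\section{An application to spectral enclosures}\label{s:appl}
In this section $\mu=0$, so that $q\in\LR(\R)$. We define
\[
e(\la)=\Re\la^{3/2}+\Re(-\la)^{3/2}+2|\Im\la|^{3/2},\qquad\la\in\CC.
\]
Then $e(\la)=E(\la)$ for $\la\in\CC^+$, and for every admissible family
\begin{equation}\label{e:E0}
E(\La)=\sum_je(\la_j)+2\Big(\Big(\sum_j\Im\la_j\Big)^{3/2}-\sum_j(\Im\la_j)^{3/2}\Big)\ge\sum_je(\la_j).
\end{equation}

\begin{lem}\label{l:e}
We have $(2-\sqrt2)|\la|^{3/2}\le e(\la)\le|\la|^{3/2}$. Equality holds on the left exactly for $\la\in i\R$ and on the right exactly for $\la\in\R$.
\end{lem}
\begin{proof}
By homogeneity and symmetry it suffices to consider $\la=i\exp(i\theta)$ with $0\le\theta\le\pi/2$. Then
\[
e(\la)=2(\cos\theta)^{3/2}-\sqrt2\cos\tfrac{3\theta}2,
\]
with the values $2-\sqrt2$ and $1$ at the endpoints. The derivative is $\frac3{\sqrt2}\big(\sin\frac{3\theta}2-\sqrt{2\cos\theta}\,\sin\theta\big)$. It is positive for $0<\theta<\pi/2$, because $\sin^2\frac{3\theta}2-2\cos\theta\sin^2\theta=\frac12(1-\cos\theta)$.
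\end{proof}

\begin{thm}\label{t:K}
Let $c>0$ and
\[
K_c=\Big\{\la\in\CC:\ \Re\la^{3/2}+\Re(-\la)^{3/2}+2|\Im\la|^{3/2}\le\tfrac3{16}c^2\Big\}.
\]
For every $q\in\LR(\R)$ with $\|q\|\le c$, the operator $A$ is $J$-non-negative over $\ol\CC\setminus K_c$. Every non-real point of $K_c$ is an eigenvalue of $A$ for some such $q$. In particular, no smaller compact set can take the place of $K_c$.
\end{thm}
\begin{proof}
The function $e$ is continuous, homogeneous of degree $3/2$, and positive away from zero. So $K_c$ is a set as in Definition \ref{d:nn}, and it is the closure of its non-real points. Condition (i) of that definition and the optimality of $K_c$ follow from Theorem \ref{t:main} for families with one member. Condition (iii) does not depend on the compact set. It holds by \cite[Theorem 6.2]{p}, according to which $A$ is $J$-non-negative over the complement of a rectangle for every $q\in\LR(\R)$.

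It remains to verify (ii). The reflection $x\mapsto-x$ reverses the signs of $J$ and of $A$ and reflects $q$. So we only consider $\la\in\R^+\setminus K_c$, for which $\frac{16}3\la^{3/2}>\|q\|^2$.

{\it Step 1. (Eigenfunctions)} Let $Af=\la f$ with $f\ne0$. The eigenspace is one-dimensional, so we may assume that $f$ is real. Put $f^\pm(x)=f(\pm x)$ for $x>0$; neither function vanishes identically. We apply Corollary \ref{c:real} to $f^\pm$ with $\xi=\pm\la$ and add the two inequalities:
\[
\|q\|^2\ge\tfrac{16}3\la^{3/2}+4\la f(0)^2\big(\|f^+\|^{-2}-\|f^-\|^{-2}\big).
\]
The last term must be negative. Hence $[f,f]=\|f^+\|^2-\|f^-\|^2>0$.

{\it Step 2. (Approximate eigenfunctions)} Let $\|f_n\|=1$ and $(A-\la)f_n\to0$. By \eqref{e:sob} the sequence is bounded in $H^2(\R)$. Passing to a subsequence, we may assume that $[f_n,f_n]$ converges to the lower limit of the original sequence and that $f_n\to f$ weakly in $H^2(\R)$. Then $Af=\la f$.

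Put $g_n=f_n-f$. Then $g_n(0)\to0$ and $g_n'(0)\to0$, and $qg_n\to0$ in $L^2(\R)$ by dominated convergence. Therefore $-g_n''+\la g_n\to0$ in $L^2(\R^-)$. Multiplying by $\ol{g_n}$ and integrating by parts shows that $g_n\to0$ in $L^2(\R^-)$. Consequently,
\[
\lim\,[f_n,f_n]=[f,f]+\lim\|g_n\|^2=[f,f]+1-\|f\|^2.
\]
This is positive if $f=0$, and by Step 1 also if $f\ne0$.
\end{proof}

\begin{cor}\label{c:LT}
Let $q\in\LR(\R)$ and let $(\la_j)$ be the eigenvalues of $A$ in $\CC^+$, counted with algebraic multiplicities. Then
\begin{equation}\label{e:LT}
\sum_j|\la_j|^{3/2}\le\frac{3(2+\sqrt2)}{32}\,\|q\|^2\qquad\text{and}\qquad\Big(\sum_j\Im\la_j\Big)^{3/2}\le\frac{3(2+\sqrt2)}{32}\,\|q\|^2.
\end{equation}
In either inequality, equality holds if and only if $q(x)=\gamma^2q_*(\gamma x)$ for some $\gamma\ge0$, where $q_*$ is the potential \eqref{e:qstar}.
\end{cor}
\begin{proof}
We may assume that there is at least one such eigenvalue, and we let $\La=(\la_j)$. By \eqref{e:E0} and Lemma \ref{l:e}, $E(\La)\ge(2-\sqrt2)\sum_j|\la_j|^{3/2}$. Lemma \ref{l:E}\,(ii) for a single point gives $h(\la_j)\ge-\sqrt2(\Im\la_j)^{3/2}$, and therefore
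\[
E(\La)\ge2\eta_\La^{3/2}-\sqrt2\sum_j(\Im\la_j)^{3/2}\ge(2-\sqrt2)\,\eta_\La^{3/2}.
\]
In both estimates equality holds exactly if $\La$ consists of one purely imaginary point. Now use Theorem \ref{t:main}, Example \ref{ex:one}, and the fact that replacing $q$ by $\gamma^2q(\gamma\,\cdot)$ multiplies the eigenvalues by $\gamma^2$.
\end{proof}

\begin{rem}
(a) For $p=2$ the rectangle in \cite[Theorem 6.2]{p} is approximately
\[
|\Im\la|\le5.5\,\|q\|^{4/3},\qquad|\Re\la|\le10.2\,\|q\|^{4/3},
\]
and the bound in \cite{ci} is approximately $|\Im\la|\le1.37\,\|q\|^{4/3}$. The optimal set $K_{\|q\|}$ lies in the disc $|\la|\le0.468\,\|q\|^{4/3}$ and meets the real axis in the interval with endpoints $\pm(3/16)^{2/3}\|q\|^{4/3}\approx\pm0.328\,\|q\|^{4/3}$. By \eqref{e:LT}, the radius of this disc bounds even the sum of the imaginary parts of all eigenvalues in $\CC^+$.

(b) The constant in \eqref{e:LT} exceeds the constant $3/16$ of the self-adjoint inequality \eqref{e:ZF} by the factor $1+1/\sqrt2$. In \eqref{e:ZF} all multi-soliton potentials are extremal. In \eqref{e:LT} the interaction term in \eqref{e:E0} leaves only one extremal potential, up to scaling.

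(c) The identity \eqref{e:pointwise} is quadratic in the potential, and Lemma \ref{l:step} uses that the weight is $\sgn x$. We have not determined the optimal enclosures for $q\in L^p(\R)$ with $p\ne2$ or for other weights.
\end{rem}

\end{document}
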